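# An elementary proof of the change-of-variable formula in law for fractional Brownian motion with Hurst parameter 1/6

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nourdin, Réveillac and Swanson proved that, for $g\in C^\infty$ and $B$ a fractional Brownian motion with Hurst parameter $1/6$, the trapezoidal sums for $\int g(B)\,dB$ converge in law, with an Itô correction driven by an independent Brownian motion. We give a short, self-contained proof based on finite-dimensional Gaussian integration by parts. It uses no Wiener chaos, no Meyer inequalities and no previously known central limit theorem. It needs only $g\in C^2$.

## 1. Introduction

Let $B$ be a continuous centered Gaussian process with
$$E[B(s)B(t)]=\tfrac12\big(s^{1/3}+t^{1/3}-|t-s|^{1/3}\big).$$
Put $t_j=j/n$, $\Delta B_j=B(t_j)-B(t_{j-1})$, and
$$V_n(t)=\sum_{j=1}^{\lfloor nt\rfloor}(\Delta B_j)^3,\qquad I_n(g,t)=\sum_{j=1}^{\lfloor nt\rfloor}\frac{g(B(t_{j-1}))+g(B(t_j))}{2}\,\Delta B_j .$$
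Define $\rho$ and $\kappa>0$ by
$$\rho(r)=\tfrac12\big(|r+1|^{1/3}+|r-1|^{1/3}-2|r|^{1/3}\big),\qquad \kappa^2=6\sum_{r\in\mathbb Z}\rho(r)^3 .$$
Let $W$ be a standard Brownian motion independent of $B$. The weak Stratonovich integral $\int_0^t g(B)\,dB$ is
$$I(g,t)=\int_0^{B(t)}g(x)\,dx+\frac{\kappa}{12}\int_0^t g''(B(s))\,dW(s).$$

**Theorem.** *For all $g_1,\dots,g_d\in C^2(\mathbb R)$,*
$$\big(B,V_n,I_n(g_1),\dots,I_n(g_d)\big)\longrightarrow\big(B,\kappa W,I(g_1),\dots,I(g_d)\big)$$
*in law in the Skorohod space $D_{\mathbb R^{d+2}}[0,\infty)$.*

For $C^\infty$ integrands, this is the main theorem of Nourdin, Réveillac and Swanson [NRS] when $d=1$, and their joint convergence theorem when $d>1$.

### Previous proofs

The proof in [NRS] integrates by parts three times on Wiener space and estimates fifteen remainder terms. It proves tightness separately and imports the limit of $(B,V_n)$ from [NO]. Several other proofs and extensions followed.

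- Harnett and Nualart [HN] treat a class of Gaussian processes, using a limit theorem for multiple Skorohod integrals.
- Binotto, Nourdin and Nualart [BNN] treat general symmetric Riemann sums by a big-block/small-block argument. In the present case they assume $g\in C^{24}$, with growth conditions.
- Liu and Tindel [LT] transfer finite-dimensional limit theorems from unweighted to weighted sums by rough path methods.
- Nualart and Zeineddine [NZe], following [HJN], prove a functional limit theorem for symmetric weighted odd-power variations, for every Hurst parameter below $1/2$. Applied to the cubic and quintic terms of a Taylor expansion, it gives the limit of the trapezoidal error for $g\in C^9$.

The last route is the simplest I know. It takes the stable Breuer–Major theorem as an input, expands the sums into multiple Skorohod integrals, bounds these by Meyer's inequalities, and compares two partitions.

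### What is new

The proof below needs none of those four ingredients, and it proves the convergence of $V_n$ along the way. It rests on one variance bound for sums of functions that are odd in the increment (Lemma 1). The trapezoidal error is such a sum. The main observation is that the nonlocal part of its derivative is *again* such a sum, with small coefficients. This gives a single estimate, (10), from which both tightness and the limit law follow.

The proof also reduces the hypothesis to $g\in C^2$, the two derivatives that appear in the limit. To my knowledge this is new.

Apart from Wick's formula for Gaussian moments and basic facts on weak convergence and Itô integrals, we use only **Kolmogorov's criterion** [RY, Ch. XIII, §1]: continuous processes $Y_n$ with $Y_n(0)=0$ and $E|Y_n(t)-Y_n(s)|^3\le C|t-s|^{3/2}$ form a tight sequence in $C[0,\infty)$.

Several devices are borrowed. Centering at the midpoint is used in [BS, NRS]. Identity (4) is the finite-dimensional Skorohod isometry [N, §1.3]. The operator $U$ is Stein's solution operator [S]. Breuer–Major sums are written as divergences in [NN20, NZh]. Identifying the limit through a differential equation for the characteristic function follows [NO, NN10, NRS]; see also [NNP].

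## 2. Sums of odd functions

We write $\|\cdot\|_p$ for the $L^p(\Omega)$ norm. Constants $C$ never depend on $n$ or on the index set $J$ below.

### Covariances

Put
$$\sigma=n^{-1/6},\qquad \xi_j=\frac{\Delta B_j}{\sigma},\qquad X_j=\frac{B(t_{j-1})+B(t_j)}{2\sigma}\qquad(j\ge1).$$
The $\xi_j$ are standard normal, and $E[\xi_j\xi_k]=\rho(j-k)$. Concavity gives $\rho(r)\le0$ for $r\neq0$, and telescoping gives $\sum_{|r|\le m}\rho(r)=(m+1)^{1/3}-m^{1/3}$. Hence
$$\sum_r\rho(r)=0,\qquad\sum_r|\rho(r)|=2.\tag{1}$$

The covariance of $B$ also gives $c_{jk}:=E[X_j\xi_k]=a_k+b_{j-k}$, where
$$a_k=\tfrac12\big(k^{1/3}-(k-1)^{1/3}\big),\qquad b_r=\tfrac14\big(|r+1|^{1/3}-|r-1|^{1/3}\big).$$
Since $a_k=O(k^{-2/3})$, $b_r=O(|r|^{-2/3})$ and $b_0=0$,
$$\sum_j c_{jj}^2\le C,\qquad \sup_j\sum_k c_{jk}^2\le C.\tag{2}$$

### Integration by parts

Call $Y=\phi(B(\tau_1),\dots,B(\tau_m))$ *admissible* if $\phi$ is $C^1$ and $\phi,\nabla\phi$ have polynomial growth. Define
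$$D_jY=\sum_{l}\partial_l\phi(B(\tau_1),\dots,B(\tau_m))\,E[B(\tau_l)\xi_j],\qquad D_j^*Y=\xi_jY-D_jY .$$
Thus $D_j$ is the derivative in the direction of the path $t\mapsto E[B(t)\xi_j]$. In particular, $D_kX_j=c_{jk}$ and $D_k\xi_j=\rho(j-k)$. For admissible $u,v$,
$$E[v\,D_j^*u]=E[u\,D_jv],\tag{3}$$
$$E[D_j^*u\;D_k^*v]=\rho(j-k)E[uv]+E[D_ku\;D_jv].\tag{4}$$

Identity (3) is the Gaussian integration by parts formula $E[\xi_jY]=E[D_jY]$ for $Y=uv$. When $u,v$ are smooth with polynomially growing derivatives, (4) follows by using (3) twice, together with $D_jD_k^*v=\rho(j-k)v+D_k^*D_jv$. Since (4) involves only first derivatives, mollification extends it to all admissible $u,v$.

### Stein's equation

For a function $\Phi$ on $\mathbb R^2$, put
$$[\Phi]=\sup_{x,y}\frac{|\Phi(x,y)|}{(1+|y|)^4}.$$
If $\Phi$ is continuous and odd in $y$, with $[\Phi]<\infty$, define
$$U\Phi(x,y)=e^{y^2/2}\int_y^\infty\Phi(x,z)e^{-z^2/2}\,dz=\int_0^\infty\Phi(x,|y|+s)\,e^{-|y|s-s^2/2}\,ds .$$
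The two expressions agree because oddness lets us replace the lower limit $y$ by $|y|$. They give
$$\Phi=y\,U\Phi-\partial_yU\Phi,\qquad [U\Phi]\le C[\Phi],\qquad U(y^3)=y^2+2.\tag{5}$$
If moreover $\Phi$ is $C^1$ and $[\partial_x\Phi]<\infty$, then $U\Phi$ is $C^1$ and $\partial_xU\Phi=U\partial_x\Phi$.

**Lemma 1.** *Let $J$ be a finite set of positive integers. For $j\in J$, let $\Phi_j\in C^1(\mathbb R^2)$ be odd in $y$, with $K_j:=[\Phi_j]+[\partial_x\Phi_j]<\infty$. Put*
$$S=\sum_{j\in J}\Phi_j(X_j,\xi_j),\qquad u_j=U\Phi_j(X_j,\xi_j),\qquad R=S-\sum_{j\in J}D_j^*u_j .$$
*Then, with an absolute constant $C$,*
$$\|R\|_3^2\le C\sum_{j\in J}[\partial_x\Phi_j]^2,\qquad \|S\|_2^2\le C\sum_{j\in J}K_j^2 .$$

*Proof.* Let $\Psi_j=U\Phi_j$. By (5), $\Psi_j$ and both of its partial derivatives are bounded by $CK_j(1+|y|)^5$. So $u_j$ is admissible, and
$$D_ku_j=c_{jk}\,\partial_x\Psi_j(X_j,\xi_j)+\rho(j-k)\,\partial_y\Psi_j(X_j,\xi_j).$$
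Taking $k=j$ and using (5), we find
$$R=\sum_j c_{jj}\,(U\partial_x\Phi_j)(X_j,\xi_j).$$
Hence $\|R\|_3\le C\sum_j|c_{jj}|\,[\partial_x\Phi_j]$. The first bound follows from Cauchy–Schwarz and (2).

Next, by (4), the inequality $|ab|\le(a^2+b^2)/2$, and (1),
$$\Big\|\sum_jD_j^*u_j\Big\|_2^2\le2\sum_j\|u_j\|_2^2+\sum_{j,k}\|D_ku_j\|_2^2\le C\sum_jK_j^2\Big(1+\sum_k\big(c_{jk}^2+\rho(j-k)^2\big)\Big).$$
The inner sum is bounded, by (1) and (2). Together with the bound on $R$, this proves the second bound. ∎

## 3. The trapezoidal error

Let $\mathcal G$ be the vector space of $g\in C^2(\mathbb R)$ such that $g''$ is bounded and uniformly continuous. Write $\omega_g$ for the modulus of continuity of $g''$. We study
$$\mathcal E_n^g(t)=I_n(g,t)-\int_0^{B(\lfloor nt\rfloor/n)}g(x)\,dx .$$

The error of the trapezoidal rule for a function $\gamma$, on the interval with midpoint $x$ and signed length $y$, is
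$$\mathcal T\gamma(x,y)=\frac y2\Big(\gamma\big(x-\tfrac y2\big)+\gamma\big(x+\tfrac y2\big)\Big)-\int_{x-y/2}^{x+y/2}\gamma(z)\,dz .$$
It is odd in $y$. For a polynomial $p$ of degree at most two, $\mathcal Tp(x,y)=p''y^3/12$. In particular,
$$V_n=\mathcal E_n^{g_0},\qquad\text{where } g_0(x)=6x^2\text{ belongs to }\mathcal G.\tag{6}$$

Let $\Phi^g=\mathcal T\gamma$ with $\gamma(z)=\sigma^{-2}g(\sigma z)$. This is a $C^2$ function depending on $n$. Since $\sigma^3=n^{-1/2}$,
$$\mathcal E_n^g(t)=\frac1{\sqrt n}\sum_{j=1}^{\lfloor nt\rfloor}\Phi^g(X_j,\xi_j).\tag{7}$$

**Lemma 2.** *For $g\in\mathcal G$, each of*
$$\big[\Phi^g-\tfrac1{12}g''(\sigma x)y^3\big],\qquad\big[\partial_y\Phi^g-\tfrac14g''(\sigma x)y^2\big],\qquad[\partial_x\Phi^g],\qquad[\partial_x^2\Phi^g]$$
*is at most $2\omega_g(\sigma)$.*

*Proof.* Fix $(x_0,y)$. Write $\gamma=p+q$, where $p$ is the second-order Taylor polynomial of $\gamma$ at $x_0$. Then $\mathcal Tp=g''(\sigma x_0)y^3/12$. So at $(x_0,y)$ the four functions equal
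$$\mathcal Tq,\qquad \tfrac y4\big(q'(x_0+\tfrac y2)-q'(x_0-\tfrac y2)\big),\qquad\mathcal T(q'),\qquad\mathcal T(q'').$$
For $|z-x_0|\le|y|/2$, subadditivity of $\omega_g$ gives
$$|q''(z)|=|g''(\sigma z)-g''(\sigma x_0)|\le(1+|y|)\,\omega_g(\sigma).$$
Integrating from $x_0$ shows that $|q|,|q'|,|q''|\le(1+|y|)^3\omega_g(\sigma)$ on this interval. Each of the four expressions is at most $2|y|$ times this bound in absolute value. ∎

Now fix a finite set $\mathcal G_0\subset\mathcal G$, on which constants may depend. Put $\varepsilon_n=\max_{g\in\mathcal G_0}\omega_g(\sigma)$, so that $\varepsilon_n\to0$. Let $J$ have $N$ elements, and choose any $f_j\in\mathcal G_0$ for $j\in J$.

Define $S,u_j,R$ as in Lemma 1, with $\Phi_j=\Phi^{f_j}$. By Lemma 2, $S$ is admissible. By (3), every admissible $Y$ satisfies
$$E[SY]=\sum_{j\in J}E[u_jD_jY]+E[RY].\tag{8}$$
Set
$$h_j=\tfrac1{12}f_j''(\sigma X_j),\qquad v_j=\partial_y\Phi_j(X_j,\xi_j),\qquad\Gamma=\sum_{j\in J}u_jD_jS .$$
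Lemmas 1 and 2 and (5) give
$$\|u_j-h_j(\xi_j^2+2)\|_6+\|v_j-3h_j\xi_j^2\|_6\le C\varepsilon_n,\qquad\|R\|_3\le C\varepsilon_n\sqrt N.\tag{9}$$
Since $|h_j|\le C$, we also have $\|u_j\|_6+\|v_j\|_6\le C$.

**Lemma 3.** *In this setting,*
$$\Big\|\Gamma-3\sum_{j,k\in J}\rho(k-j)\,h_jh_k\,(\xi_j^2+2)\,\xi_k^2\Big\|_{3/2}\le C\varepsilon_nN,\tag{10}$$
$$\|S\|_3\le C\sqrt N.\tag{11}$$

*Proof.* By the chain rule,
$$D_jS=\sum_{k\in J}\rho(k-j)v_k+w_j,\qquad w_j=\sum_{k\in J}c_{kj}\,\partial_x\Phi_k(X_k,\xi_k).$$
The functions $c_{kj}\partial_x\Phi_k$ are again $C^1$ and odd in $y$, so Lemma 1 applies to $w_j$. With Lemma 2, it gives
$$\|w_j\|_2^2\le C\varepsilon_n^2\sum_{k\in J}c_{kj}^2 .$$
By Hölder's inequality, Cauchy–Schwarz and (2),
$$\Big\|\sum_{j\in J}u_jw_j\Big\|_{3/2}\le\sum_{j\in J}\|u_j\|_6\|w_j\|_2\le C\varepsilon_n\sqrt N\Big(\sum_{j,k\in J}c_{kj}^2\Big)^{1/2}\le C\varepsilon_nN .$$
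The remaining part of $\Gamma$ is $\sum_{j,k}\rho(k-j)u_jv_k$. By (1), replacing $u_j$ and $v_k$ by their approximations in (9) costs at most $C\varepsilon_nN$. This proves (10).

By (10) and (1), $\|\Gamma\|_{3/2}\le CN$. Take $Y=S|S|$ in (8). Since $D_jY=2|S|D_jS$,
$$\|S\|_3^3=2E\big[|S|\,\Gamma\big]+E\big[RS|S|\big]\le CN\|S\|_3+C\sqrt N\,\|S\|_3^2 .$$
As $\|S\|_3$ is finite, (11) follows. ∎

## 4. The limit law

**Lemma 4.** *Let $g_1,\dots,g_m\in\mathcal G$ and $s_1,\dots,s_m\ge0$. Put*
$$F_n=\sum_{l}\mathcal E_n^{g_l}(s_l),\qquad h(t)=\frac1{12}\sum_l\mathbf 1_{\{t\le s_l\}}\,g_l''(B(t)),\qquad Q=\kappa^2\int_0^\infty h(t)^2\,dt .$$
*Then $E[Ze^{iF_n}]\to E[Ze^{-Q/2}]$ for every bounded $B$-measurable random variable $Z$.*

*Proof.* Fix an integer $T>\max_l s_l$. Use the setting of Lemma 3 with
$$J=\{1,\dots,nT\},\qquad f_j=\sum_l\mathbf 1_{\{j\le ns_l\}}g_l .$$
These functions lie in a finite set independent of $n$. By (7), $F_n=S/\sqrt n$, so $\|F_n\|_3\le C$ by (11). Note also that $Q$ is bounded.

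**Step 1: $\Gamma/n\to Q$ in $L^1$.** Fix $r\in\mathbb Z$. Put $\eta_j=(\xi_j^2+2)\xi_{j+r}^2$ if $j,j+r\in J$, and $\eta_j=0$ otherwise. Put $h_j=0$ for $j\notin J$.

Apart from at most $|r|$ indices in $J$, Wick's formula shows that $\eta_j$ has mean $\mu_r=3+2\rho(r)^2$. It also shows that $\operatorname{Cov}(\eta_j,\eta_k)\to0$ as $|j-k|\to\infty$, uniformly in $n$. Hence
$$\int_0^t\eta_{\lceil ns\rceil}\,ds\to\mu_rt\quad\text{in }L^2,\qquad 0\le t\le T.$$

The linear maps $L_n\varphi=\int_0^T\varphi(s)\eta_{\lceil ns\rceil}\,ds$ from $L^2(\Omega\times[0,T])$ to $L^1(\Omega)$ are uniformly bounded, by Cauchy–Schwarz. The last display gives $L_n\varphi\to\mu_r\int_0^T\varphi$ when $\varphi=Y\mathbf 1_{[0,t]}$ with $Y\in L^2(\Omega)$. Such functions span a dense subspace, so the convergence holds for every $\varphi$.

By continuity of $B$ and bounded convergence, $h_{\lceil ns\rceil}h_{\lceil ns\rceil+r}\to h(s)^2$ in $L^2(\Omega\times[0,T])$. Therefore
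$$A_{n,r}:=\frac1n\sum_{j\in J}h_jh_{j+r}\eta_j\longrightarrow\mu_r\int_0^Th(s)^2\,ds\quad\text{in }L^1 .$$
Also, $\|A_{n,r}\|_1\le C$ uniformly in $n$ and $r$. By (10), (1) and dominated convergence in $r$, we obtain, in $L^1$,
$$\lim_n\frac\Gamma n=\lim_n\,3\sum_r\rho(r)A_{n,r}=\sum_r\big(9\rho(r)+6\rho(r)^3\big)\int_0^Th(s)^2\,ds=Q .$$

**Step 2: integration by parts.** First let $Z=\phi(B(\tau_1),\dots,B(\tau_p))$, where $\phi$ is $C^1$ and $\phi,\nabla\phi$ are bounded. For $\lambda\in\mathbb R$, take $Y=Ze^{i\lambda F_n}$ in (8) and divide by $\sqrt n$:
$$E[F_nY]=i\lambda\,E\Big[\frac\Gamma n\,Y\Big]+\frac1{\sqrt n}\sum_{j\in J}E\big[u_je^{i\lambda F_n}D_jZ\big]+\frac{E[RY]}{\sqrt n}.$$
The last term is $O(\varepsilon_n)$, by (9). Each function $t\mapsto E[B(\tau_l)B(t)]$ has bounded variation on $[0,T]$, so $\sum_{j\in J}|D_jZ|\le C/\sigma$. The middle term is therefore $O(n^{-1/3})$. By Step 1,
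$$E\big[Z\,(F_n-i\lambda Q)\,e^{i\lambda F_n}\big]\longrightarrow0.\tag{12}$$
Since $F_n-i\lambda Q$ is bounded in $L^2$, (12) extends by density to every $B$-measurable $Z\in L^2$.

**Step 3: conclusion.** Let $Z$ be bounded and $B$-measurable, and put
$$\psi_n(\lambda)=E\big[Z\,e^{(\lambda^2-1)Q/2}\,e^{i\lambda F_n}\big],\qquad0\le\lambda\le1 .$$
Its derivative is
$$\psi_n'(\lambda)=i\,E\big[Ze^{(\lambda^2-1)Q/2}(F_n-i\lambda Q)e^{i\lambda F_n}\big].$$
This is bounded uniformly in $n$ and $\lambda$. It tends to $0$ for each $\lambda$, by (12) applied to $Ze^{(\lambda^2-1)Q/2}$. Hence $\psi_n(1)-\psi_n(0)\to0$, which is the claim. ∎

## 5. Proof of the theorem

Suppose first that $g_1,\dots,g_d\in\mathcal G$, and let $g_0(x)=6x^2$. Put
$$\mathcal E^g(t)=\frac\kappa{12}\int_0^tg''(B(s))\,dW(s),$$
so that $\mathcal E^{g_0}=\kappa W$.

**Finite-dimensional distributions.** In the notation of Lemma 4, $\sum_l\mathcal E^{g_l}(s_l)=\kappa\int h\,dW$. Given $B$, this is centered normal with variance $Q$. Thus Lemma 4 says that
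$$E\Big[Z\exp\Big(i\sum_l\mathcal E_n^{g_l}(s_l)\Big)\Big]\longrightarrow E\Big[Z\exp\Big(i\sum_l\mathcal E^{g_l}(s_l)\Big)\Big].$$
The functions in that lemma may be repeated and multiplied by constants. Taking $Z=\exp(i\sum_k\theta_kB(\tau_k))$, we conclude that
$$(B,\mathcal E_n^{g_0},\dots,\mathcal E_n^{g_d})\longrightarrow(B,\mathcal E^{g_0},\dots,\mathcal E^{g_d})\tag{13}$$
in the sense of finite-dimensional distributions.

**Tightness.** Let $g\in\mathcal G$, and let $\bar{\mathcal E}_n^g$ interpolate $\mathcal E_n^g$ linearly between the points $t_j$. By (7) and (11),
$$\|\bar{\mathcal E}_n^g(t)-\bar{\mathcal E}_n^g(s)\|_3\le C|t-s|^{1/2}$$
when $s,t$ are grid points. The bound extends to $s,t$ in one cell by linearity, and then to all $s,t$ by splitting $[s,t]$ into at most three pieces. By Kolmogorov's criterion, $(\bar{\mathcal E}_n^g)$ is tight in $C[0,\infty)$. Moreover, for each integer $T$,
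$$E\sup_{t\le T}|\bar{\mathcal E}_n^g(t)-\mathcal E_n^g(t)|^3\le\sum_{j=1}^{nT}E|\mathcal E_n^g(t_j)-\mathcal E_n^g(t_{j-1})|^3\le CTn^{-1/2}.$$
So (13), with $\bar{\mathcal E}_n$ in place of $\mathcal E_n$, holds in law in $C([0,\infty),\mathbb R^{d+2})$.

By (6), the last display and the continuity of $B$, the differences
$$V_n(t)-\bar{\mathcal E}_n^{g_0}(t),\qquad I_n(g_l,t)-\int_0^{B(t)}g_l(x)\,dx-\bar{\mathcal E}_n^{g_l}(t)$$
tend to $0$ in probability, uniformly on compact intervals. The continuous mapping theorem and Slutsky's lemma now give the theorem for $g_1,\dots,g_d\in\mathcal G$.

**Localization.** Let $g_1,\dots,g_d\in C^2(\mathbb R)$ be arbitrary. Denote the two vectors in the theorem by $\Xi_n$ and $\Xi$. Define $\Xi_n^M$ and $\Xi^M$ by replacing each $g_l$ with a compactly supported $C^2$ function equal to $g_l$ on $[-M,M]$. These functions lie in $\mathcal G$, so $\Xi_n^M\to\Xi^M$ in law.

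On the event $\{\sup_{t\le T}|B(t)|<M\}$, almost surely $\Xi_n^M=\Xi_n$ and $\Xi^M=\Xi$ on $[0,T]$. Paths that agree on $[0,T]$ are at distance at most $e^{-T}$ in the Skorohod metric of [EK, §3.5]. Hence every bounded Lipschitz function $\Lambda$ on $D_{\mathbb R^{d+2}}[0,\infty)$ satisfies
$$\limsup_{n\to\infty}|E\Lambda(\Xi_n)-E\Lambda(\Xi)|\le C_\Lambda\Big(e^{-T}+P\big(\sup_{t\le T}|B(t)|\ge M\big)\Big).$$
Letting $M\to\infty$ and then $T\to\infty$ completes the proof. ∎
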